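\documentclass[11pt]{amsart}
\usepackage[a4paper,top=4cm,bottom=3cm,left=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\M}{\textup M}
\newcommand{\g}{\overline{\textup g}}
\newcommand{\K}{\overline{\textup K}}
\newcommand{\h}{\mathsf h}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sst}{\Sigma_{\textup{st}}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\setlist[enumerate]{label=\textup{(\roman*)}}
\numberwithin{equation}{section}

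\title[Spacetime mean curvature flow of off-center surfaces]{Volume preserving spacetime mean curvature flow of off-center and non-round surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\begin{abstract}
We study the volume preserving flow driven by $(H^q-|P|^q)^{1/q}$ in an asymptotically flat initial data set of dimension $n\geq3$, with decay rate $\tau>(n-2)/2$ and positive ADM-energy. Tenan proved convergence when $n=3$, $q\geq2$ and the initial surface is well-centered and has constant mean curvature. We prove convergence for all $q>(n-2)/\tau$, from every nearly round surface of radius $R$ which encloses the origin and keeps a distance of at least a constant times $R^{1/(1+\tau)}$ from it. Large dilations of any suitably placed uniformly convex surface are also allowed, and no parity condition is needed. The range of $q$, the exponent $1/(1+\tau)$ and our rate of convergence are optimal. The limits foliate the end, and we compute the offset of their barycenters from those of the CMC-foliation.
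\end{abstract}
\maketitle

\section{Introduction}
Let $(\M,\g)$ be a smooth complete Riemannian manifold of dimension $n\geq 3$ with scalar curvature $\overline{\textup S}$, and let $\K$ be a smooth symmetric $(0,2)$-tensor on $\M$. We work under the following decay conditions.

\begin{dfn}\label{defAF}
Let $\delta\in(0,\frac{n-2}2]$ and $\tau:=\frac{n-2}2+\delta$. The triple $(\M,\g,\K)$ is a \textup{$C^2_\tau$-asymptotically flat initial data set} if the complement of a compact set has a chart onto $\R^n\setminus\overline{\mathbb B}_1$ in which $\h_{ij}:=\g_{ij}-\delta_{ij}$ and $\K$ satisfy, for some $\overline c>0$,
\begin{equation}\label{AF}
|\h|+|x||\partial\h|+|x|^2|\partial^2\h|+|x||\K|+|x|^2|\partial\K|\leq\overline c|x|^{-\tau},\qquad|\overline{\textup S}|\leq\overline c|x|^{-n-\delta}.
\end{equation}
\end{dfn}

For $n=3$ this includes the constrained initial data sets of \cite{CS,T}. We write $E$ for the ADM-energy. On a closed hypersurface $\Sigma$, let $H$ be the mean curvature with respect to the outer normal $\nu$, and let $P$ be the trace of $\K$ along $\Sigma$. For a fixed $q\geq1$, and provided $H>|P|$, we set
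\[
\cH:=(H^q-|P|^q)^{1/q},\qquad\hbar:=\frac1{|\Sigma|}\int_\Sigma\cH\,d\mu .
\]
When $q=2$ this is the spacetime mean curvature. For any $q$ we call $\Sigma$ a \emph{CSTMC-surface} if $\cH$ is constant. The \emph{volume preserving spacetime mean curvature flow}, introduced by Tenan \cite{T}, moves hypersurfaces $\Sigma_t=F_t(\Sigma)$ with normal velocity
\begin{equation}\label{flow}
\g(\partial_tF,\nu)=\hbar-\cH .
\end{equation}

For $\K=0$ this is the flow used by Huisken and Yau \cite{HY}. They showed that it takes large coordinate spheres of an asymptotically Schwarzschild manifold to the leaves of a constant mean curvature (CMC) foliation, and they used the leaves to define a center of mass. Under weaker decay the foliation was built by elliptic methods, see Huang \cite{Hu}, Nerz \cite{N} and, in all dimensions, Eichmair and Koerber \cite{EK}. Cederbaum and Sakovich \cite{CS} constructed the CSTMC-foliation for $n=3$ and $q=2$.

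Under \eqref{AF} alone, the flow was known to converge only for $n=3$ and for well prepared initial surfaces. The main theorem of \cite{T} assumes $q\geq2$ and starts from a round CMC-surface of radius $R$ with barycenter $O(R^{1-\delta})$. For $\K=0$, Sinestrari and Tenan \cite{ST} treat well-centered round surfaces on which the translational part of $H$ is small. They reach the centered coordinate spheres by adding a Regge--Teitelboim condition; see \cite{CM} for a discussion of how restrictive such conditions are. Gui, Li and Sun \cite{GLS} consider surfaces close to an isoperimetric one in asymptotically Schwarzschild manifolds. The hyperboloidal result \cite{T2} again starts from CMC-leaves.

We remove the CMC hypothesis and the parity condition, and we let the center of the initial surface be almost as far from the origin as its radius. The flow preserves the volume of the region between $\Sigma_t$ and $\{|x|=2\}$. We write this volume as $|\mathbb B_1|\sigma^n$ and call $\sigma$ the \emph{volume radius}. We denote by $\Sp_R(\vec z)$ the coordinate spheres, by $\Sp$ the unit sphere and by $\dist$ the Euclidean Hausdorff distance. Our main result is the following.

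\begin{thm}\label{main}
Let $(\M,\g,\K)$ be $C^2_\tau$-asymptotically flat with $E>0$, and let $q>(n-2)/\tau$. There are positive constants $\beta,\sigma_0,\Lambda,C$, depending only on $n,\delta,q,\overline c,E$, and CSTMC-spheres $\Sst^\sigma$ of volume radius $\sigma\geq\sigma_0$ which foliate the outer part of $\M$, with the following property. Let
\[
\Sigma_0=\{\vec z_0+(R+\varphi(\omega))\,\omega:\ \omega\in\Sp\},\qquad R>0,\quad\varphi\in C^3(\Sp),
\]
and suppose that
\begin{equation}\label{hyp}
r:=R-|\vec z_0|\geq\Lambda R^{\frac1{1+\tau}},\qquad\|\varphi\|_{C^0(\Sp)}\leq\frac r\Lambda,\qquad\|\varphi\|_{C^2(\Sp)}\leq\frac R\Lambda .
\end{equation}
Let $\sigma$ be the volume radius of $\Sigma_0$ and $\kappa:=n(n-1)E\sigma^{-n}$. Then:
\begin{enumerate}
\item the solution $\Sigma_t$ of \eqref{flow} exists for all $t\geq0$ and converges exponentially fast in $C^2$ to $\Sst^\sigma$;
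\item $\dist\big(\Sigma_t,\Sp_R(e^{-\kappa t}\vec z_0)\big)\leq C\big(\|\varphi\|_{C^0}+R^{1-\beta}\big)$ for all $t\geq0$;
\item $\limsup_{t\to\infty}t^{-1}\log\dist(\Sigma_t,\Sst^\sigma)\leq-(1-C\sigma^{-\beta})\kappa$.
\end{enumerate}
For each $\sigma\geq\sigma_0$ there is an initial coordinate sphere for which the corresponding lower limit in \textup{(iii)} is at least $-(1+C\sigma^{-\beta})\kappa$.
\end{thm}

By a foliation we mean that the leaves are pairwise disjoint, depend continuously on $\sigma$ and cover the complement of a bounded set. The initial surfaces of \cite{T,ST} are graphs with $\|\varphi\|_{C^2}=O(R^{1-\tau})$ and $r$ comparable to $R$, by \cite[Lemma 2.7(iv)]{T} and its counterpart in \cite{ST}. They therefore satisfy \eqref{hyp}, as do all large centered coordinate spheres. Note also that $1\leq(n-2)/\tau<2$. A CSTMC-surface is stationary, so the only ones satisfying \eqref{hyp} are the leaves. In particular, for $n=3$ and $q=2$ our foliation is that of \cite{CS}.

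The initial surface need not be nearly round.

\begin{thm}\label{nonround}
Let $(\M,\g,\K)$ and $q$ be as in Theorem \ref{main}. Let $\Gamma_t\subset\R^n\setminus\{0\}$, $t\geq0$, be a smooth closed embedded solution of the Euclidean volume preserving mean curvature flow. Assume that it has positive mean curvature and converges smoothly to a round sphere with the origin in its interior. Then, for all large $R$, the flow \eqref{flow} starting from $R\,\Gamma_0$ exists for all times and converges exponentially fast to the leaf with the same volume radius.

Every smooth closed uniformly convex hypersurface has a translate which is admissible as $\Gamma_0$. If it is symmetric about the origin, no translation is needed.
\end{thm}

Neither the range of $q$ nor the exponent in \eqref{hyp} can be improved.

\begin{thm}\label{sharp}
Given $n$, $\tau$, $E>0$ and $\vartheta\in(0,1)$, there is a $C^2_\tau$-asymptotically flat initial data set of energy $E$, equal to a slice of the Schwarzschild spacetime outside a compact set, with the following properties.
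\begin{enumerate}
\item If $1\leq q\leq(n-2)/\tau$, there are no CSTMC-surfaces $\Sigma_j$ with volume radii $\sigma_j\to\infty$ such that $\sigma_j^{-1}\Sigma_j$ converges in $C^2$ to a sphere $\Sp_1(z)$ with $|z|\leq\vartheta$.
\item For all large $r$ and all $R\geq r^{1+\tau}$, there is a sphere $\Sp_R(\vec z)$ with $R-|\vec z|=r$ on which $|H|<|P|$ at some point, so that the flow is undefined.
\end{enumerate}
\end{thm}

Finally, Corollary \ref{com} gives the correction term between the CMC and CSTMC centers of mass for general $q$. The existence of such a term is left open in the last remark of \cite{T}.

In \cite{T,ST} the displacement of the center is bounded by the time integral of the speed, which must then be very small initially. We determine instead the direction in which the center moves. Up to small errors it is subject to two forces. The first comes from the ADM-energy and is linear and restoring. The second comes from $H-\cH$ and can be much larger when the surface passes near the origin. But $H-\cH\geq0$, so this force pushes the nearest part of the surface outwards, and it helps to center the surface as well.

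The splitting into a slow center and a fast shape is a known idea. See Escher--Simonett \cite{ES}, Alikakos--Freire \cite{AF} for small bubbles, and Koerber \cite{Ko} and Zhang \cite{Z} for the Willmore flow in asymptotically Schwarzschild manifolds. Lemma \ref{flux} adapts to graphs an integration by parts used on coordinate spheres in \cite{Hu,EK}. The reflection argument for Theorem \ref{nonround} follows \cite{CG,Mc}, and the use of graphical slices in Theorem \ref{sharp} follows \cite{CN}.

\section{Preliminaries and notations}
\subsection{Definitions and basic properties}
We set $k:=n-1$ and fix $\alpha\in(0,1)$, with $\alpha<q-1$ if $q>1$. Unless otherwise stated, $C$ and $c$ are positive constants depending only on $n,\delta,q,\overline c,E$. A \emph{surface} is a closed connected embedded hypersurface which encloses $\overline{\mathbb B}_2$ and is of class $C^{2,\gamma}$ for all $\gamma<1$. Euclidean quantities carry the superscript $e$, and the dot is the Euclidean product.

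The operators $\nabla,\Delta$ and all function spaces refer to $\Sp$, and $\|\cdot\|_p$ is the $L^p$ norm. For a function $\phi$ on $\Sp$ we let $\av\phi$ be its average and
\[
b(\phi):=n\av{\phi\,\omega}\in\R^n .
\]
Thus $b(\phi)\cdot\omega$ is the projection of $\phi$ on the first spherical harmonics.

For an affine function $V$ on $\R^n$ consider the Euclidean vector field
\[
\mathbb U(V):=V(\dv\h-\partial\tr\h)-\h(\partial V,\cdot)+(\tr\h)\,\partial V .
\]
Its divergence is $V(\partial_i\partial_j\h_{ij}-\partial_i\partial_i\h_{jj})$, and the bracket equals $\overline{\textup S}+O(|x|^{-2-2\tau})$. Hence
\begin{equation}\label{divU}
|\dv\mathbb U(V)|\leq C|V||x|^{-n-\delta}.
\end{equation}
For a surface $\Sigma$ define $\mathfrak m(\Sigma)\in\R$ and $\mathfrak c(\Sigma)\in\R^n$ by
\[
\mathfrak m:=\frac1{2k|\Sp|}\int_\Sigma\mathbb U(1)\cdot\nu^e\,d\mu^e,\qquad
\mathfrak c^i:=\frac1{2k|\Sp|}\int_\Sigma\mathbb U(x^i)\cdot\nu^e\,d\mu^e .
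\]
By definition $E=\lim_{R\to\infty}\mathfrak m(\Sp_R(0))$. With $\delta':=\min\{\delta,\frac14\}$, the divergence theorem gives
\begin{equation}\label{mc}
|\mathfrak m(\Sigma)-E|\leq C\big(\min_\Sigma|x|\big)^{-\delta},\qquad|\mathfrak c(\Sigma)|\leq C\big(\max_\Sigma|x|\big)^{1-\delta'} .
\end{equation}

\subsection{Round surfaces}
To study surfaces of volume radius $\sigma$, we divide lengths by $\sigma$ and time by $\sigma^2$. The data become $\h_\sigma(x)=\h(\sigma x)$ and $\K_\sigma(x)=\sigma\K(\sigma x)$. We set
\[
\eps:=\sigma^{-\tau},\qquad\lambda:=nkE\sigma^{2-n},
\]
so that the first bound in \eqref{AF} holds for the rescaled data with $\overline c\,\eps$ in place of $\overline c$. A pair $(z,u)$, with $z\in\R^n$ and $u:\Sp\to\R$, represents the surface $\sigma X(\Sp)$, where
\[
X(\omega):=z+(1+u(\omega))\,\omega .
\]
From now on $H,P,\cH,\hbar$ refer to the rescaled surface $X(\Sp)$, while $\mathfrak m$ and $\mathfrak c$ refer to $\sigma X(\Sp)$.

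\begin{dfn}
Let $d\in(0,\frac14]$ and $\eta>0$. We write $(z,u)\in\cW^\eta_\sigma(d)$ if the pair represents a surface of volume radius $\sigma$ and
\[
\chi:=\eps d^{-1-\tau}\leq\eta,\qquad|z|\leq1-d,\qquad\|u\|_{C^0}\leq\eta d,\qquad\|u\|_{C^2}\leq\eta .
\]
\end{dfn}

We always take $\eta$ small, which forces $\sigma$ to be large. The constants $C$ do not depend on $\eta$, $d$ or $\sigma$.

Let $(z,u)\in\cW^\eta_\sigma(d)$ and $\rho(\omega):=|z+\omega|\in[d,2]$. Then $\rho/2\leq|X|\leq2\rho$, so that along $X$
\begin{equation}\label{ambient}
\rho^{-1}|\h_\sigma|+|\partial\h_\sigma|+|\K_\sigma|+\rho|\partial^2\h_\sigma|+\rho|\partial\K_\sigma|\leq C\eps\rho^{-1-\tau}\leq C\chi .
\end{equation}
For $z\neq0$ we have $\rho^2=(1-|z|)^2+|z|\,\big|\omega+z/|z|\big|^2$. It follows that $\|\rho^{-a}\|_p\leq Cd^{k/p-a}$ whenever $ap>k$.

The exponents $p_0:=2k/n$ and $p_0':=2k/(n-2)$ are conjugate, and $W^{1,p_0}\subset L^{p_0'}$. With $\theta:=\eps d^{-\delta}=\chi d^{k/p_0}$ we obtain
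\begin{equation}\label{weights}
\eps\|\rho^{-1-\tau}\|_p\leq C\chi d^{k/p}\quad\text{for }p\in\{p_0,k,2k\},\qquad\eps\|\rho^{-\tau}\|_{p_0'}\leq C\theta .
\end{equation}
Since $\chi\leq1$, we have $\sigma d\geq\sigma^{1/(1+\tau)}$ and $\theta/d\leq\sigma^{-\tau(n-2)/(2+2\tau)}$. Moreover $\theta^2=\sigma^{2-n}(\sigma d)^{-2\delta}$. Setting $\beta_0:=\delta'/(1+\tau)$, we deduce
\begin{equation}\label{small}
(\sigma d)^{-\delta}\leq\sigma^{-\beta_0},\qquad\theta\log\sigma\leq Cd\sigma^{-\beta_0},\qquad(\theta\log\sigma)^2\leq C\lambda\sigma^{-\beta_0}.
\end{equation}

If $\Omega\subset\R^n$ is the region bounded by $\sigma X(\Sp)$, the condition on the volume radius reads
\begin{equation}\label{vol}
\av{(1+u)^n}=1-\mathcal E,\qquad\mathcal E:=\frac1{|\mathbb B_1|\sigma^n}\Big(\int_{\Omega\setminus\mathbb B_2}\big(\sqrt{\det\g}-1\big)\,dx-|\mathbb B_2|\Big).
\end{equation}
Here $|\mathcal E|\leq C\eps$, and therefore
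\begin{equation}\label{mean}
|\av u|\leq C\eps+C\eta\|u\|_1 .
\end{equation}

\subsection{Curvature of round surfaces}
We use the lists of variables
\[
\mathsf a:=(u,\nabla u,\h_\sigma\circ X),\qquad\mathsf b:=(\mathsf a,\nabla^2u,\partial\h_\sigma\circ X).
\]
The letter $Q$ denotes any expression $B(\omega,\mathsf a)[\mathsf a,\mathsf b]$, where $B$ is a bilinear form depending smoothly on $\omega$ and on small $\mathsf a$, and otherwise only on $n$.

The covector $N:=\omega-\nabla u/(1+u)$ annihilates the tangent space of $X(\Sp)$. Let $W$ be its length in the rescaled metric, and let $J\,d\omega$ be the area element of $X(\Sp)$ in that metric. Both $W$ and $J$ are smooth functions of $(\omega,\mathsf a)$ which equal $1$ at $\mathsf a=0$. Likewise, $P$ is linear in $\K_\sigma\circ X$ with coefficients smooth in $(\omega,\mathsf a)$.

\begin{lem}\label{expansion}
Let $e_1,\dots,e_k$ be an orthonormal basis of $\omega^\perp$. Then $H=k-(\Delta+k)u+\ell+Q$, where
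\[
\ell:=\frac k2\h_\sigma(\omega,\omega)+\sum_i\Big(\frac12(\partial_\omega\h_\sigma)(e_i,e_i)-(\partial_{e_i}\h_\sigma)(e_i,\omega)-\h_\sigma(e_i,e_i)\Big)
\]
and $\h_\sigma,\partial\h_\sigma$ are evaluated at $X(\omega)$.
\end{lem}
\begin{proof}
Let $g$ be the induced metric and $\overline\Gamma$ the Christoffel symbols of the rescaled ambient metric. Then
\[
H=-W^{-1}g^{ij}\,N\cdot\big(\nabla_i\nabla_jX+\overline\Gamma(\nabla_iX,\nabla_jX)\big).
\]
This is affine in $(\nabla^2u,\partial\h_\sigma\circ X)$, with coefficients smooth in $(\omega,\mathsf a)$. It therefore differs by a term $Q$ from its first order Taylor polynomial at $\mathsf b=0$, which is $k-(\Delta+k)u+\ell$.
\end{proof}

In particular $|H-k|+|P|\leq C\eta$, so $\cH$ is defined. In this range the difference $\cD:=H-\cH$ is a Lipschitz function of $(H,P)$, and
\begin{equation}\label{D}
0\leq\cD=\frac{|P|^q}{qH^{q-1}}\big(1+O(|P|^q)\big),\qquad|\partial_H\cD|\leq C|P|^q,\qquad|\partial_P\cD|\leq C|P|^{q-1}.
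\end{equation}

\section{Spectral theory}
\subsection{Mass and the translational part}
The ADM-energy enters through the following identity. It contains no second derivatives of the metric, so we will be able to differentiate it once under \eqref{AF}.

\begin{lem}\label{flux}
If $(z,u)\in\cW_\sigma^\eta(d)$, then $b(\ell)=nk\,(\sigma^{2-n}\mathfrak m\,z-\sigma^{1-n}\mathfrak c)+\av Q$.
\end{lem}
\begin{proof}
Let $\mathbb U_\sigma$ be defined as $\mathbb U$, with $\h_\sigma$ in place of $\h$. Let $Y$ be the part of $\h_\sigma(X)\,\omega$ tangent to $\Sp$. Since $\nabla_i(\h_\sigma\circ X)=(\partial_{e_i}\h_\sigma)\circ X+Q$, we have
\[
\dv_\Sp Y=\sum_i\big((\partial_{e_i}\h_\sigma)(e_i,\omega)+\h_\sigma(e_i,e_i)\big)-k\h_\sigma(\omega,\omega)+Q .
\]
Also $\mathbb U_\sigma(1)\cdot\omega=\sum_i\big((\partial_{e_i}\h_\sigma)(e_i,\omega)-(\partial_\omega\h_\sigma)(e_i,e_i)\big)$. Hence
\[
2\ell=-\mathbb U_\sigma(1)\cdot\omega-\dv_\Sp Y-\sum_i\h_\sigma(e_i,e_i)+Q .
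\]
We multiply by $a\cdot\omega$, where $a$ is a coordinate vector, and integrate by parts using $\nabla(a\cdot\omega)=a-(a\cdot\omega)\omega$. This gives
\[
2\int_\Sp\ell\,a\cdot\omega=-\int_\Sp\Big((a\cdot\omega)\,\mathbb U_\sigma(1)\cdot\omega-\h_\sigma(a,\omega)+(a\cdot\omega)\tr\h_\sigma\Big)+\int_\Sp Q .
\]
Let $V(x):=a\cdot(x-z)$. Then $V\circ X=(1+u)\,a\cdot\omega$ and $\nu^ed\mu^e=(1+u)^kN\,d\omega$. Up to another term $\int Q$, the first integral on the right is thus the flux of $\mathbb U_\sigma(V)$ through $X(\Sp)$. By scaling, this flux equals $2k|\Sp|\,a\cdot(\sigma^{1-n}\mathfrak c-\sigma^{2-n}\mathfrak m z)$.
\end{proof}

\subsection{The model operator}
We define
\[
\cA\phi:=(\Delta+k)\phi-n\av\phi-b(\phi)\cdot\omega .
\]
This operator is self-adjoint. It equals $-1$ on the harmonics of degree $0$ and $1$, and its other eigenvalues are at most $-(n+1)$. Moreover $e^{t\cA}$ differs from $e^{kt}e^{t\Delta}$ only on those harmonics. With $\hat t:=\min\{t,1\}$, the classical estimates for the heat semigroup on $\Sp$ therefore give
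\begin{equation}\label{heat}
\|e^{t\cA}\|_{C^a\to C^{a'}}\leq Ce^{-t}\,\hat t^{-\frac{a'-a}2},\qquad
\|e^{t\cA}\|_{L^p\to W^{j,\tilde p}}\leq Ce^{-t}\,\hat t^{-\frac j2-\frac k2(\frac1p-\frac1{\tilde p})},
\end{equation}
for $0\leq a\leq a'\leq3$, $j\leq2$ and $1\leq p\leq\tilde p\leq\infty$. We set
\[
\varpi_\gamma(t):=\hat t^{-\gamma}e^{-t/2},\qquad If(t):=\int_0^te^{s\cA}f(t-s)\,ds .
\]

\begin{lem}\label{linear}
Let $f\in C([0,T];C^\alpha)$ and $0\leq\gamma\leq\frac12$. Suppose that $\|f(t)\|_Z\leq A\varpi_\gamma(t)+B$ on $(0,T]$, where $A,B\geq0$.
\begin{enumerate}
\item If $Z=L^p$, then $\|If(t)\|_{W^{1,p}}\leq C(A\varpi_\gamma(t)+B)$. If $p=k$, then also $\|If(t)\|_{C^0}\leq C(A+B)$.
\item If $Z=C^\alpha$, then $\|If(t)\|_{C^{2,\alpha}}\leq C(A\varpi_\gamma(t)+B)$.
\item If $Z=C^\alpha$, $\gamma=\frac\alpha2$ and $0<d\leq1$, then
\[
\|If(t)\|_{C^2}\leq C\big(A+Bd^\alpha+d^{-1/2}\sup\nolimits_{[0,T]}\|f\|_{2k}\big).
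\]
\item If $Z=L^p$, $t\geq2$ and $0<s_0\leq\frac12$, then
\[
\|If(t)\|_{W^{2,p}}\leq C|\log s_0|(A\varpi_\gamma(t)+B)+Cs_0^{\alpha/2}\sup\nolimits_{[t-1,t]}\|f\|_{C^\alpha}.
\]
\end{enumerate}
\end{lem}
\begin{proof}
Let $\psi\geq0$ be nonincreasing. Then $e^{-s/2}\psi(s)$ is nonincreasing in $s$, while $\min\{t-s,1\}^{-\gamma}$ is nondecreasing and has mean at most $C\hat t^{-\gamma}$ on $(0,t)$. Chebyshev's integral inequality gives
\[
\int_0^te^{-s}\psi(s)\big(A\varpi_\gamma(t-s)+B\big)\,ds\leq C\big(A\varpi_\gamma(t)+B\big)\int_0^te^{-s/2}\psi(s)\,ds .
\]
We combine this with \eqref{heat}.

For (i) take $\psi=\hat s^{-1/2}$. The last integral is then at most $C\hat t^{1/2}$.

For (ii) take $\psi=\hat s^{-1+\alpha/2}\min\{1,l\hat s^{-1/2}\}$ with $0<l\leq1$, for which the last integral is at most $Cl^\alpha$. With $l=1$ this bounds the $C^2$ norm. In general it bounds the difference of $\nabla^2If$ at two points at distance $l$.

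For (iii) use $\psi=s^{-1+\alpha/2}$ on $s\leq d^2$, whose integral is at most $C\min\{\hat t,d^2\}^{\alpha/2}$. On $s>d^2$ use $\|e^{s\cA}\|_{L^{2k}\to C^2}\leq Ce^{-s}\hat s^{-5/4}$.

For (iv) use the $C^\alpha\to C^2$ bound on $s\leq s_0$, and $\psi=\min\{\hat s^{-1},s_0^{-1}\}$ on $s>s_0$.
\end{proof}

\section{Volume preserving spacetime mean curvature flow}
\subsection{Local existence and evolution equations}
For small $q$ the speed is not twice differentiable in $P$, so we record the local theory.

\begin{lem}\label{local}
Let $q>1$ and let $\Sigma_0$ be a surface with $H>|P|$. Then \eqref{flow} has a unique maximal solution, whose graph functions are continuous in time with values in $C^{2,\alpha}$ and $C^1$ with values in $C^\alpha$. It can be continued as long as it stays in a $C^{2,\alpha}$-bounded family whose $C^2$-limits are embedded, enclose $\overline{\mathbb B}_2$ and satisfy $H>|P|$.
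\end{lem}
\begin{proof}
For graphs over a smooth hypersurface the flow reads $w_t=\mathcal F(w)$, with $\mathcal F$ mapping an open subset of the little H\"older space $h^{2+\alpha}$ to $h^\alpha$. This map is $C^1$. Indeed, $P$ involves only first derivatives of $w$, and $P\mapsto|P|^q$ is continuously differentiable from $C^1$ to $h^\alpha$ because $\alpha<q-1$.

The derivative $\mathcal F'(w)$ is a second order elliptic operator with $h^\alpha$ coefficients, plus a rank one operator which is bounded on $C^2$. It therefore has continuous maximal regularity. By \cite{DG} and \cite[Section 2]{An}, a $C^1$ map with this property generates a local semiflow. In particular the existence time is bounded below on compact sets.

Since $\hbar$ depends only on time, difference quotients and the Schauder estimates of \cite{Br} give $C^3$ bounds locally for $t>0$. The maximal solution thus does not depend on $\alpha$. A family as in the statement is relatively compact for any smaller exponent, which proves the last claim.
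\end{proof}

We describe a nearly round solution, after rescaling, by a pair $(z(t),u(t))$. The radial function $1+u$ of the surface about a point $z$ near its center is Lipschitz in $z$. We may therefore prescribe $z(0)$ and let $z$ solve $\dot z=b(u)$. With $v:=\hbar-\cH$, equation \eqref{flow} says that $u_t+\dot z\cdot N=Wv$. Hence
\begin{equation}\label{system}
\dot z=b(u),\qquad u_t=\cA u+f,\qquad f:=Wv-b(u)\cdot N-\cA u .
\end{equation}
Since $b(\cA u)=-b(u)$, the corrected center $y:=z+b(u)$ satisfies
\begin{equation}\label{ydot}
\dot y=b(f).
\end{equation}

We regard $f$ as a function of $(\sigma,z,u)$. By Lemma \ref{expansion}, $\cH=k-(\Delta+k)u+G$ with $G:=\ell+Q-\cD$. Moreover $\av{Jv}=0$. Inserting $v=\av v+\av\cH-\cH$ in \eqref{system}, we find
\begin{equation}\label{f}
f=\av u-G+\av G+(W-1)v-\av{(J-1)v}+\frac{b(u)\cdot\nabla u}{1+u}.
\end{equation}
Lemma \ref{flux} then gives
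\begin{equation}\label{bf}
\begin{gathered}
b(f)=-\lambda z+b(\cD)+nk\big(\sigma^{1-n}\mathfrak c-\sigma^{2-n}(\mathfrak m-E)z\big)+\mathcal R,\\
\mathcal R:=\av Q+b\Big((W-1)v+\frac{b(u)\cdot\nabla u}{1+u}\Big).
\end{gathered}
\end{equation}

\begin{lem}\label{size}
Let $q\geq1$, $(z,u)\in\cW^\eta_\sigma(d)$ and $p\in\{p_0,k,2k\}$. Then
\begin{align}
\|f\|_p&\leq C\chi d^{k/p}+C\eta\|u\|_{W^{1,p}},\label{fp}\\
\|f\|_{C^\alpha}&\leq C\eps(1-|z|)^{-1-\tau-\alpha}+C\eta\|u\|_{C^{2,\alpha}},\label{fa}\\
|b(f)+\lambda z-b(\cD)|&\leq C\lambda\sigma^{-\beta_0}+C\|u\|_{W^{2,p_0}}^2.\label{fb}
\end{align}
\end{lem}
\begin{proof}
By \eqref{ambient}, $\|\mathsf a\|_{C^1}+\|\mathsf b\|_{C^0}+\|P\|_{C^0}\leq C\eta$. In each of the norms $L^p$, $C^0$ and $C^\alpha$ we have
\[
\|v\|\leq C\|\cH-k\|\leq C(\|\mathsf b\|+\|P\|).
\]
In particular $|v|\leq C\eta$. Hence $Q$, $(W-1)v$, $(J-1)v$ and the last term of \eqref{f} are pointwise at most $C\eta|\mathsf a|$. Also $|\ell|+\cD\leq C\eps\rho^{-1-\tau}$. Now \eqref{fp} follows from \eqref{weights} and \eqref{mean}.

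The same four products have $C^\alpha$ norm at most $C\eta(\|\mathsf b\|_{C^\alpha}+\|P\|_{C^\alpha})$. By \eqref{D}, $\|\cD\|_{C^\alpha}\leq C\|P\|_{C^\alpha}+C\eta\|\mathsf b\|_{C^\alpha}$. Interpolation in \eqref{ambient} bounds the $C^\alpha$ norms of $\h_\sigma\circ X$, $\partial\h_\sigma\circ X$ and $P$ by $C\eps(1-|z|)^{-1-\tau-\alpha}$. This proves \eqref{fa}.

Finally, the H\"older and Sobolev inequalities and \eqref{weights} give
\[
|\mathcal R|\leq C\|\mathsf a\|_{p_0'}\big(\|\mathsf b\|_{p_0}+\|P\|_{p_0}\big)\leq C\big(\theta+\|u\|_{W^{2,p_0}}\big)^2 .
\]
Thus \eqref{fb} follows from \eqref{bf}, \eqref{mc} and \eqref{small}.
\end{proof}

\subsection{Preservation of roundness and long time existence}
We first control the shape for as long as the solution stays in the class. Set $t_1:=2\tau\log\sigma$.

\begin{prp}\label{shape}
Let $q\geq1$. There is $\eta>0$ such that the following holds for all $\eta_0\leq\eta$. Let $(z,u)$ solve \eqref{system} and lie in $\cW^\eta_\sigma(d)$ on $[0,T]$, with $(z(0),u(0))\in\cW_\sigma^{\eta_0}(d)$. Put $U:=\|u(0)\|_{C^0}$ and $U_2:=\|u(0)\|_{C^2}$. Then, on $(0,T]$,
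\begin{gather}
\|u\|_{C^{2,\alpha}}\leq C(U_2\varpi_{\alpha/2}+\chi d^{-\alpha}),\label{s1}\\
\|u\|_{C^0}\leq C(U+\chi d),\qquad\|u\|_{C^2}\leq C\sqrt{\eta_0},\label{s2}\\
|y(t)-z(0)|\leq C(U+d\sigma^{-\beta_0})\qquad\text{if }t\leq t_1,\label{s3}\\
|y-z|\leq C\theta,\qquad|\dot y+\lambda y-b(\cD)|\leq C\lambda\sigma^{-\beta_0}\qquad\text{if }t\geq t_1.\label{s4}
\end{gather}
\end{prp}
\begin{proof}
We have $u=e^{t\cA}u(0)+If$. Let $M$ be the supremum over $(0,T]$ of $\|u\|_{C^{2,\alpha}}/(U_2\varpi_{\alpha/2}+\chi d^{-\alpha})$, which is finite. By \eqref{heat}, \eqref{fa} and Lemma \ref{linear}(ii), $M\leq C+C\eta M$. For small $\eta$ this proves \eqref{s1}, and $\|f\|_{C^\alpha}$ then satisfies the same bound.

We repeat this argument with \eqref{fp}, Lemma \ref{linear}(i) and $\|e^{t\cA}u(0)\|_{C^1}\leq CU\varpi_{1/2}$. It gives
\begin{equation}\label{s5}
\|u\|_{W^{1,p}}+\|f\|_p\leq C(U\varpi_{1/2}+\chi d^{k/p}),\qquad p\in\{p_0,k\}.
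\end{equation}
The case $p=k$ and Lemma \ref{linear}(i) yield the first estimate in \eqref{s2}. By interpolation, $\|u\|_{C^1}^2\leq C\|u\|_{C^0}\|u\|_{C^2}\leq C\eta_0d$. Hence $\|f\|_{2k}\leq C\sqrt{\eta_0d}$ by \eqref{fp}. Lemma \ref{linear}(iii) now gives $\|u\|_{C^2}\leq C(U_2+\chi+\sqrt{\eta_0})$, which completes \eqref{s2}.

By \eqref{ydot} and \eqref{s5} with $p=p_0$, we have $|\dot y|\leq C(U\varpi_{1/2}+\theta)$. Integrating, and using \eqref{small} and $|y(0)-z(0)|\leq CU$, we get \eqref{s3}.

Let $t\geq t_1$. Then $\varpi_{1/2}(t)\leq\eps\leq\theta$, and $\|f\|_{C^\alpha}\leq Cd^{-\alpha}\leq C\sigma$ on $[t-1,t]$. So \eqref{s5} gives $|y-z|\leq C\theta$. Lemma \ref{linear}(iv) with $s_0^{\alpha/2}=\eps/\sigma$ gives $\|u\|_{W^{2,p_0}}\leq C\theta\log\sigma$. We conclude by \eqref{fb} and \eqref{small}.
\end{proof}

We fix $\eta$ as above. Until Section \ref{secsharp} we assume $q>(n-2)/\tau$, and we set
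\[
\beta:=\min\Big\{\beta_0,\ \frac{q\tau-(n-2)}{1+q(1+\tau)}\Big\}>0 .
\]
With this choice
\begin{equation}\label{orders}
\eps^2+\eps^q\sigma^{\beta q(1+\tau)}\leq C\lambda\sigma^{-\beta},\qquad\lambda\leq C\eps\leq C\sigma^{-\beta}.
\end{equation}

\begin{prp}\label{long}
There is $\eta_0>0$ such that the following holds. If $(z(0),u(0))\in\cW^{\eta_0}_\sigma(d)$ and $|z(0)|\leq1-2d$, then the solution exists and lies in $\cW^\eta_\sigma(d)$ for all $t\geq0$. Moreover
\begin{gather}
|z(t)-e^{-\lambda t}z(0)|+\|u(t)\|_{C^0}\leq C(U+\sigma^{-\beta}),\label{law}\\
\limsup_{t\to\infty}|z(t)|\leq C\sigma^{-\beta},\qquad\limsup_{t\to\infty}\|u(t)\|_{C^{2,\alpha}}\leq C\eps.\label{limsup}
\end{gather}
\end{prp}
\begin{proof}
Suppose that the solution lies in $\cW_\sigma^\eta(d)$ on $[0,T]$. Consider a time $t\geq t_1$ with $y\neq0$, and put $a:=y/|y|$. Where $a\cdot\omega\geq-\frac12$ we have $|y+\omega|^2\geq|y|^2-|y|+1\geq\frac34$. There $\rho\geq\frac12$, and so $\cD\leq C\eps^q$. Since $\cD\geq0$, it follows that
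\[
(1+2a\cdot\omega)\,\cD\leq C\eps^q\qquad\text{on all of }\Sp .
\]
Averaging, and using $|b(\cD)|\leq n\av\cD$, we get $|b(\cD)|+2a\cdot b(\cD)\leq C\eps^q$. Together with \eqref{s4} and \eqref{orders} this gives
\begin{equation}\label{key}
\frac{d}{dt}|y|\leq-\lambda|y|-\frac12|b(\cD)|+C\lambda\sigma^{-\beta}.
\end{equation}
Thus $\max\{|y|,\frac14\}$ is nonincreasing for $t\geq t_1$. By \eqref{s2} and \eqref{s3}, on all of $[0,T]$,
\[
|z|\leq1-2d+C(\eta_0+\sigma^{-\beta_0})d,\qquad\|u\|_{C^0}\leq C\eta_0d,\qquad\|u\|_{C^2}\leq C\sqrt{\eta_0}.
\]
Recall that $\sigma^{-\tau}\leq\eta_0$. For small $\eta_0$ these bounds are strictly stronger than those defining $\cW^\eta_\sigma(d)$, so the solution cannot leave this class. By \eqref{s1} and Lemma \ref{local} it exists for all times.

The first bound in \eqref{limsup} follows from \eqref{key} and \eqref{s4}. In particular $|z|\leq\frac12$ after some time $t_*$, and then \eqref{fa} reads $\|f\|_{C^\alpha}\leq C\eps+C\eta\|u\|_{C^{2,\alpha}}$. The proof of \eqref{s1}, started at $t_*$, gives $\|u(t)\|_{C^{2,\alpha}}\leq C(\varpi_{\alpha/2}(t-t_*)+\eps)$. This proves the second bound.

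Let $t_2$ be the first time $t\geq t_1$ with $|y|\leq1-\sigma^{-\beta}$. Since $|y(t_1)|\leq1$, inequality \eqref{key} gives $\int_{t_1}^{t_2}|b(\cD)|\,dt\leq2\sigma^{-\beta}$. For $t\geq t_2$ we have $\rho\geq\sigma^{-\beta}-C\theta\geq\frac12\sigma^{-\beta}$ by \eqref{small}, and hence $|b(\cD)|\leq C\lambda\sigma^{-\beta}$ by \eqref{orders}. Integrating \eqref{s4} we find
\[
|y(t)-e^{-\lambda(t-t_1)}y(t_1)|\leq C\sigma^{-\beta}\qquad\text{for }t\geq t_1 .
\]
Now \eqref{law} follows from \eqref{s2} and \eqref{s3}, because $\lambda t_1\leq C\sigma^{-\beta}$ and $\chi d=(\sigma d)^{-\tau}\leq\sigma^{-\beta}$.
\end{proof}

\subsection{Convergence}
We call $(\sigma,z,u)$ \emph{centered} if it represents a surface of volume radius $\sigma$ with $|z|\leq\frac12$ and $\|u\|_{C^{2,\alpha}}\leq C_*\eps$. Here $C_*$ is a sufficiently large fixed constant, and $\sigma$ is large. By \eqref{limsup}, the solutions of Proposition \ref{long} are eventually centered.

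\begin{lem}\label{diff}
Let $(\sigma_i,z_i,u_i)$, $i=1,2$, be centered, with $s:=|\log(\sigma_1/\sigma_2)|\leq1$. Put $\sigma:=\sigma_1$, $\zeta:=z_1-z_2$ and $w:=u_1-u_2$. Then, for $1\leq p<\infty$,
\begin{align}
\|f_1-f_2\|_p&\leq C\eps\big(\|w\|_{W^{2,p}}+|\zeta|+s\big),\label{d1}\\
|b(f_1-f_2)+\lambda_1z_1-\lambda_2z_2|&\leq C\eps\|w\|_{W^{2,p}}+C\lambda\sigma^{-\beta}(|\zeta|+s).\label{d2}
\end{align}
\end{lem}
\begin{proof}
Let $L:=\|w\|_{W^{2,p}}$ and $l:=|\zeta|+s$. The segment from $\sigma_1X_1(\omega)$ to $\sigma_2X_2(\omega)$ lies in $\{|x|\geq c\sigma\}$. By \eqref{AF}, the two values of $(\h_{\sigma_i},\partial\h_{\sigma_i},\K_{\sigma_i})\circ X_i$ therefore differ by at most $C\eps(|w|+l)$. Hence
\[
\|\ell_1-\ell_2\|_p+\|P_1-P_2\|_p\leq C\eps(L+l),\qquad\|\mathsf b_1-\mathsf b_2\|_p+\|H_1-H_2\|_p\leq C(L+\eps l).
\]
By \eqref{D} we get $\|\cD_1-\cD_2\|_p\leq C\eps^q(L+l)$, and so $\|v_1-v_2\|_p\leq C(L+\eps l)$. Since $|\mathsf b_i|+|v_i|\leq C\eps$, every quadratic term in \eqref{f} and in $\mathcal R$ changes by at most $C\eps(L+\eps l)$.

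The symmetric difference of the two regions $\Omega_i$ has volume at most $C\sigma^n(L+l)$, and $|x|$ is comparable to $\sigma$ on it. By \eqref{vol} and \eqref{divU},
\[
|\av w|\leq C\eps(L+l),\qquad|\mathfrak m_1-\mathfrak m_2|+\sigma^{-1}|\mathfrak c_1-\mathfrak c_2|\leq C\sigma^{-\delta}(L+l).
\]
Now \eqref{d1} follows from \eqref{f}. By \eqref{mc}, the term of \eqref{bf} containing $\mathfrak m$ and $\mathfrak c$ changes by at most $C\lambda\sigma^{-\delta'}(L+l)$. Thus \eqref{d2} follows from \eqref{orders}.
\end{proof}

\begin{prp}\label{contraction}
Consider two centered solutions of \eqref{system} with the same $\sigma$. Let $\xi:=y_1-y_2$ and $\mathcal N:=-\int_\Sp w\,\cA w$, which is comparable to $\|w\|_{H^1}^2$. Then, with $\lambda_\pm:=(1\pm C\sigma^{-\beta})\lambda$,
\[
\frac d{dt}(|\xi|^2+\mathcal N)\leq-2\lambda_-(|\xi|^2+\mathcal N),\qquad\frac d{dt}(|\xi|^2-\mathcal N)\geq-2\lambda_+(|\xi|^2-\mathcal N).
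\]
\end{prp}
\begin{proof}
We have $\zeta=\xi-b(w)$ and $\|\cA w\|_2\geq c\|w\|_{H^2}$. By \eqref{d1} and Young's inequality, there is $c_1>0$ with
\[
\dot{\mathcal N}=-2\int_\Sp\cA w\,(\cA w+f_1-f_2)\leq-2c_1\|w\|_{H^2}^2+C\eps^2|\xi|^2 .
\]
By \eqref{ydot}, \eqref{d2} and $\lambda\leq C\eps$, we have $|\dot\xi+\lambda\xi|\leq C\eps\|w\|_{H^2}+C\lambda\sigma^{-\beta}|\xi|$. Therefore
\[
\Big|\frac d{dt}|\xi|^2+2\lambda|\xi|^2\Big|\leq c_1\|w\|_{H^2}^2+C(\eps^2+\lambda\sigma^{-\beta})|\xi|^2 .
\]
Both claims follow, since $\eps^2\leq C\lambda\sigma^{-\beta}$ and $c_1\|w\|_{H^2}^2\geq2\lambda_+\mathcal N$ for large $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Condition \eqref{hyp} forces $R\geq\Lambda$. The volume enclosed by $\Sigma_0$ differs from the Euclidean one by $O(R^{n-\tau})$, and $R^{1-\tau}\leq R^{1/(1+\tau)}$. Hence
\[
|\sigma-R|\leq C(\|\varphi\|_{C^0}+R^{1-\tau})\leq Cr/\Lambda .
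\]
Take $z(0)=\vec z_0/\sigma$, $u(0)=(R-\sigma+\varphi)/\sigma$ and $d=r/(4R)$. For large $\Lambda$ we have $|z(0)|\leq1-2d$ and $\chi+U/d+U_2\leq C/\Lambda\leq\eta_0$. Proposition \ref{long} gives long time existence, and \eqref{law} gives (ii) after scaling back.

The solution is centered after some time $t_*$. We apply Proposition \ref{contraction} to it and to its time shifts by at most $1$. It follows that $(z,u)$ converges in $\R^n\times H^1$ to a centered pair $(z_\sigma,u_\sigma)$, with error $O(e^{-\lambda_-t})$. By interpolation with the $C^{2,\alpha}$ bound, the convergence is exponential in $C^2$.

The right-hand sides of \eqref{system} then converge uniformly, and their limits must vanish. So $b(u_\sigma)=0$ and $v=0$. The limit is therefore a CSTMC-surface $\Sst^\sigma$, of class $C^3$ by elliptic regularity. By Proposition \ref{contraction} there is at most one centered stationary pair for each $\sigma$, so the limit depends only on $\sigma$. It exists for every large $\sigma$, since we can start from a centered coordinate sphere. This proves (i). By \eqref{limsup},
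\begin{equation}\label{leaf}
|z_\sigma|\leq C\sigma^{-\beta},\qquad\|u_\sigma\|_{C^{2,\alpha}}\leq C\eps .
\end{equation}

For (iii), compare the solution with its limit. Let $0<\lambda'<\lambda_-$, $\tilde w:=e^{\lambda't}w$ and $p:=n+1$. By \eqref{d1},
\[
\|\tilde w_t-\cA\tilde w\|_p\leq C\eps\big(\|\tilde w\|_{W^{2,p}}+e^{\lambda't}|\zeta|\big),
\]
and the last term is in $L^p(t_*,\infty)$. The parabolic $L^p$ estimate \cite[Ch.~IV]{LSU} bounds $\tilde w_t$ and the spatial derivatives of $\tilde w$ up to second order in $L^p(\Sp\times(t_*,T))$, in terms of $\tilde w_t-\cA\tilde w$ and $\|\tilde w(t_*)\|_{C^2}$. Its constant is independent of $T$ by \eqref{heat}. We absorb the small term and let $T\to\infty$. Then $\tilde w\in W^{1,p}(\Sp\times(t_*,\infty))\subset L^\infty$, which proves (iii).

For the lower bound, start from a coordinate sphere of volume radius $\sigma$ with $|z(0)|=\frac14$, and take $d=\frac14$. Then $U_2\leq C\eps$. By \eqref{s1} and \eqref{law} the solution is centered for $t\geq1$. Comparing it with its limit, we have $|\xi|^2-\mathcal N\geq c$ at $t=1$, and hence $|\xi|^2-\mathcal N\geq ce^{-2\lambda_+t}$ for $t\geq1$. The Euclidean barycenter of the convex body bounded by $X(\Sp)$ is
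\[
z+\frac{n\av{(1+u)^{n+1}\omega}}{(n+1)\av{(1+u)^n}},
\]
which equals $y$ up to terms of second order in $u$. The two barycenters thus differ by $\xi+O(\eps\|w\|_1)$, a vector of length at least $|\xi|/2$. This length is at most $C$ times the Hausdorff distance, and the lower bound follows.

The foliation property is Proposition \ref{foliation} below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonround}]
In this proof constants may depend on $\Gamma_0$. Let $\Sp_{R_\infty}(p_\infty)$ be the limit sphere. Choose $T_0$ such that $\Gamma_{T_0}$ is a radial graph over it with $C^2$ norm less than $(R_\infty-|p_\infty|)/(2\Lambda)$.

Rescale by $R$, and write the solution of \eqref{flow} as the Euclidean normal graph of a function $w$ over $\Gamma_t$, for $t\leq T_0$. Near these hypersurfaces the rescaled data are $O(R^{-\tau})$-close to the Euclidean ones in $C^2\times C^1$. While $\|w\|_{C^{2,\alpha}}$ is small, we thus have $H-|P|\geq c$ and
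\[
w_t=\mathcal L_tw+\mathcal G,\qquad w(0)=0,\qquad\|\mathcal G\|_{C^\alpha}\leq C\big(R^{-\tau}+\|w\|_{C^{2,\alpha}}^2\big).
\]
Here $\mathcal L_t$ is the linearization of the Euclidean flow. It is the sum of $\Delta_{\Gamma_t}+|A^e|^2$ and a rank one integral operator with smooth kernel. The maximum principle and the Schauder estimate \cite{Br} give $\sup_{[0,t]}\|w\|_{C^{2,\alpha}}\leq C\sup_{[0,t]}\|\mathcal G\|_{C^\alpha}$.

By continuity and Lemma \ref{local}, for large $R$ the rescaled solution exists on $[0,T_0]$ with $\|w\|_{C^{2,\alpha}}\leq CR^{-\tau}$. At time $R^2T_0$ the original solution therefore satisfies \eqref{hyp}, with radius $RR_\infty$ and center $Rp_\infty$. Theorem \ref{main} now applies.

Next let $\Gamma_0$ be any smooth closed uniformly convex hypersurface. By Huisken's theorem \cite{H87}, its Euclidean flow exists for all times, stays uniformly convex and converges smoothly to a round sphere. If $\Gamma_0$ is symmetric about the origin, the center $p_\infty$ of this sphere is the origin. It thus suffices to show that $p_\infty$ lies strictly inside every $\Gamma_{t_0}$.

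Let $S(\cdot,t)$ be the support function, homogeneous of degree one, and let $a$ be a unit vector. The gradient $\partial S(x,t_0)$ is the point of $\Gamma_{t_0}$ with normal $x/|x|$. So $a\cdot\partial S(x,t_0)\leq S(a,t_0)$ for all $x\neq0$, with a gap $2c>0$ when $a\cdot x\leq0$. Let $\omega^*$ be the reflection of $\omega$ across $a^\perp$. Integrating along the segment from $\omega^*$ to $\omega$, we get at $t=t_0$
\[
S(\omega,t)\leq S(\omega^*,t)+2\big(S(a,t_0)-c\big)\,a\cdot\omega\qquad\text{on }\{\omega\in\Sp:a\cdot\omega\geq0\}.
\]
The two sides agree on the equator. Both solve the parabolic equation $S_t=\hbar^e(t)-\tr(\nabla^2S+S\,\mathrm{Id})^{-1}$, so the inequality persists for $t\geq t_0$. Taking $\omega=a$ and $t\to\infty$ gives $a\cdot p_\infty<S(a,t_0)$. Since $a$ is arbitrary, the proof is complete.
\end{proof}

\subsection{CSTMC foliation and centers of mass}
\begin{prp}\label{foliation}
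For large $\sigma_0$ the surfaces $\Sst^\sigma$, $\sigma\geq\sigma_0$, are pairwise disjoint, depend continuously on $\sigma$ and cover the exterior of $\Sst^{\sigma_0}$.
\end{prp}
\begin{proof}
Apply Lemma \ref{diff} to two leaves. We have $\cA w=f_2-f_1$ and $b(f_i)=0$. The elliptic $L^n$ estimate and \eqref{d1} give $\|w\|_{W^{2,n}}\leq C\eps(|\zeta|+s)$. By \eqref{leaf}, $|\lambda_1z_1-\lambda_2z_2|\geq\lambda|\zeta|-C\lambda\sigma^{-\beta}s$. Then \eqref{d2} and \eqref{orders} give $|\zeta|\leq C\sigma^{-\beta}s$. Hence $\|X_1-X_2\|_{C^1}\leq C\sigma^{-\beta}s$.

The rescaled leaves are convex, and their support functions $S_\sigma$ are at least $\frac12$ on $\Sp$. For large $\sigma_0$ we obtain $|\log S_{\sigma_1}-\log S_{\sigma_2}|\leq s/2$. The support function $\sigma S_\sigma$ of $\Sst^\sigma$ is therefore continuous and strictly increasing in $\sigma$, and it tends to infinity.
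\end{proof}

Taking $\K=0$ in Theorem \ref{main} gives the CMC-leaves $\Sigma^\sigma_{\textup{CMC}}$. Let $\vec z_\Sigma:=|\Sigma|^{-1}\int_\Sigma x\,d\mu$. The next statement is in unscaled variables.

\begin{cor}\label{com}
In the setting of Theorem \ref{main}, suppose that $|\K|+|x||\partial\K|\leq\overline c|x|^{-1-\tau'}$ for some $\tau'\geq\tau$. Then
\[
\vec z_{\Sst^\sigma}-\vec z_{\Sigma^\sigma_{\textup{CMC}}}=\frac{\sigma^q}{q(n-1)^q|\Sp|E}\int_{\Sp_\sigma(0)}|P|^q\,\nu^e\,d\mu^e+O(\sigma^{n-1-q\tau'-\beta}).
\]
In particular, if $q\tau'\geq n-1$ and the CMC-barycenters converge, then the CSTMC-barycenters converge if and only if the first term on the right does.
\end{cor}

For $n=3$, $q=2$ and $\tau'=1$ this is the correction term of \cite{CS}.

\begin{proof}
Let the indices $1$ and $2$ refer to the CSTMC-leaf and the CMC-leaf, and compute both $f_i$ with the given $\K$. Then $b(w)=0$ and $\cA w+f_1-f_2=-W_2v_2$. Since $H_2$ is constant, $v_2$ is $\cD_2$ minus its mean, and $\cD_2\leq C\sigma^{-q\tau'}$. Lemma \ref{diff} and \eqref{orders} give
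\[
\|w\|_{H^2}\leq C(\eps|\zeta|+\sigma^{-q\tau'}),\qquad|\lambda\zeta-b(\cD_2)|\leq C\eps\sigma^{-q\tau'}+C\lambda\sigma^{-\beta}|\zeta|.
\]
The rescaled barycenters differ by $\zeta+O(\eps|\zeta|+\|w\|_{H^1})$, which therefore equals $\lambda^{-1}\big(b(\cD_2)+O(\sigma^{-q\tau'-\beta})\big)$. Let $P_*$ be the trace of $\K_\sigma$ along $\Sp$. By \eqref{leaf} and \eqref{D}, $\cD_2=|P_*|^q/(qk^{q-1})+O(\sigma^{-q\tau'-\beta})$. Scaling back gives the formula.
\end{proof}

\subsection{Optimality}\label{secsharp}
\begin{proof}[Proof of Theorem \ref{sharp}]
Fix a unit vector $a$. Let $\phi\geq0$ be a smooth nonzero function on $\R^n\setminus\{0\}$, homogeneous of degree $1-\tau$, supported in a cone about $a$ of half-angle less than $\arccos\vartheta$. In the Schwarzschild spacetime of mass $E$, in isotropic coordinates, consider the graph $\{t=A\phi(x)\}$, where $A>0$ will be large. It is spacelike for large $|x|$, and we extend its induced data arbitrarily to $\R^n$.

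The induced metric differs from the spatial Schwarzschild metric by $O(|x|^{-2\tau})$, and $\K=\pm A\,\partial^2\phi+O(|x|^{-1-2\tau})$. The derivatives satisfy the corresponding bounds. The vacuum constraint gives $\overline{\textup S}=O(|x|^{-2-2\tau})$. Since $2\tau>n-2$, the data satisfy \eqref{AF} and have energy $E$.

For $|z|\leq\vartheta$, let $P_z(\omega)$ be the trace of $\partial^2\phi(z+\omega)$ over $\omega^\perp$. We claim that $P_z\not\equiv0$. With $\phi_z(\omega):=\phi(z+\omega)$ we have $P_z=\Delta\phi_z+k\,\omega\cdot\partial\phi$. Since $(z+\omega)\cdot\omega>0$, Euler's identity expresses $\omega\cdot\partial\phi$ linearly in terms of $\phi_z$ and $\nabla\phi_z$. So $P_z\equiv0$ would be a linear elliptic equation for $\phi_z$. This function is nonnegative, vanishes somewhere and is not identically zero, which contradicts the strong maximum principle.

The angle between $\omega$ and $z+\omega$ is at most $\arcsin\vartheta$, so $a\cdot\omega>0$ on the support of $P_z$. By compactness,
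\begin{equation}\label{push}
a\cdot b(|P_z|^q)\geq c_q>0\qquad\text{for }|z|\leq\vartheta,
\end{equation}
with $c_q$ independent of $A$.

(i) Suppose that $\sigma_j^{-1}\Sigma_j\to\Sp_1(z)$. For $z'$ near $z$, the radial function of $\Sp_1(z)$ about $z'$ has odd part $(z-z')\cdot\omega$, so its image under $b$ is $z-z'$. By Brouwer's theorem we can thus represent $\Sigma_j$, for large $j$, by pairs $(z_j,u_j)$ with $b(u_j)=0$, $z_j\to z$ and $u_j\to0$ in $C^2$.

These pairs are stationary solutions of \eqref{system} in $\cW^\eta_{\sigma_j}(d)$, with $d=(1-\vartheta)/4$. By \eqref{s4}, $|b(\cD_j)|\leq\lambda_j$ for large $j$. By \eqref{D}, $\eps_j^{-q}\cD_j\to A^q|P_z|^q/(qk^{q-1})$ uniformly. Hence \eqref{push} gives
\[
\frac{c_qA^q}{qk^{q-1}}\leq nkE\lim_{j\to\infty}\sigma_j^{q\tau-(n-2)} .
\]
This is false if $q\tau<n-2$. It is also false if $q\tau=n-2$, once $A$ is large.

(ii) Choose $\omega$ with $P_0(\omega)\neq0$. The sphere $\Sp_R((r-R)\omega)$ passes through $r\omega$ with tangent space $\omega^\perp$. At this point $|P|=(A|P_0(\omega)|+o(1))\,r^{-1-\tau}$ as $r\to\infty$. For large $r$ and $R\geq r^{1+\tau}$ we also have
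\[
|H|\leq2k/R+C(n,E)\,r^{1-n}\leq C(n,E)\,r^{-1-\tau}.
\]
The claim follows for large $A$.
\end{proof}

\end{document}
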